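\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\Stwo}{\l^+\text{-}\boldsymbol{\Sigma}^0_2}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\leng}{lh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

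\newenvironment{enumerate-(1)}{\begin{enumerate}[label={\upshape (\arabic*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}

\begin{document}

\title[Isomorphism at countable cofinality]{The completeness of isomorphism at singular cardinals of countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \( \l \) be an uncountable cardinal of countable cofinality such that \( 2^{<\l} = \l \).
Descriptive set theory at such a cardinal is known to follow the classical theory closely. We show that the analogy breaks down for the classification of structures. In particular, we prove in \( \mathsf{ZFC} \) that:
\begin{enumerate-(1)}
\item
Isomorphism of graphs of size \( \l \) is a complete \( \l \)-analytic equivalence relation, and some of its classes are not \( \l^+ \)-Borel.
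\item
The free group of rank \( 2^\l \) is the automorphism group of a structure of size \( \l \).
\end{enumerate-(1)}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the main purposes of generalized descriptive set theory is to measure how hard it is to classify the structures of a given uncountable size \( \l \) up to isomorphism. If \( 2^{<\l} = \l \), these structures form a space of weight \( \l \) on which isomorphism is a \( \l \)-analytic equivalence relation, and classification problems are compared by means of \( \l^+ \)-Borel measurable reductions. For regular \( \l \) this program is closely tied to stability theory~\cite{FHK14,Mor23,FM26}. The foundations needed to carry it out at singular cardinals were laid more recently: see~\cite{DMR,ACMRP} for spaces and sets, and the work of Motto Ros and Pitton~\cite{MRP} for \( \l^+ \)-Borel measurable functions. Working in the setting of~\cite{MRP}, we determine the complexity of isomorphism when \( \l \) has countable cofinality.

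For countable structures there are two basic limitations. The first one, due to Scott, shows that isomorphism is not the most complicated analytic equivalence relation. The second one is due to Shelah.

\begin{theorem}[{See e.g.\ \cite[Theorem 16.6]{Kec95}}] \label{thm:scott}
The isomorphism class of any countable structure in a countable language is Borel. Therefore, isomorphism of countable structures is not a complete analytic equivalence relation.
\end{theorem}

\begin{theorem}[{\cite{She03}}] \label{thm:shelah}
No countable structure has an uncountable free group as its automorphism group.
\end{theorem}

At regular uncountable cardinals the situation is known to be different. Isomorphism is complete if \( V = L \)~\cite{HK15,HKM20}, at weakly compact cardinals~\cite{HKM20}, and in suitable forcing extensions~\cite{Mor23}. Moreover, extending work of Just, Shelah, and Thomas~\cite{JST99}, L\"ucke and Shelah~\cite{LS14} proved that if \( \l^{\aleph_0} = \l \), then the free group of rank \( 2^\l \) is the automorphism group of a structure of size \( \l \). All of these arguments need \( \l \) to have uncountable cofinality.

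When \( \cof(\l) = \o \), the available evidence points the other way. The relevant spaces are completely metrizable, and the theorems of Lusin and Souslin hold for them~\cite{DMR}. On the model-theoretic side, Chang~\cite{Cha68} proved that \( L_{\infty\l} \)-equivalent structures of size \( \l \) are isomorphic, and D\v{z}amonja and V\"a\"an\"anen~\cite{DV11} developed a Scott analysis for chain models of size \( \l \). One would thus expect Theorem~\ref{thm:scott} to generalize. Our main result says that it fails as badly as possible.

\begin{theorem} \label{thm:main}
Let \( \l > \o \) be such that \( \cof(\l) = \o \) and \( 2^{<\l} = \l \). Then every \( \l \)-analytic equivalence relation on a \( \l \)-Polish space \( X \) is \( \l^+ \)-Borel reducible to isomorphism of graphs of size \( \l \). The reduction can be taken to be \( \Stwo \)-measurable, and even continuous if \( \dim(X) = 0 \).
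\end{theorem}

For example, this applies in \( \mathsf{ZFC} \) to \( \l = \beth_\o \). The core of the proof is a construction which also disposes of the higher analogue of Theorem~\ref{thm:shelah}. Its only requirement is that \( \l \) be at least the dominating number \( \mathfrak{d} \).

\begin{theorem} \label{thm:free}
For every cardinal \( \l \geq \mathfrak{d} \) there is a structure of size \( \l \), in a finite relational language, whose automorphism group is free of rank \( \l^{\aleph_0} \).
\end{theorem}

If \( \l \) is as in Theorem~\ref{thm:main}, this rank is \( 2^\l \). We must point out a conflict with the literature. A closing remark of~\cite{She03}, quoted in the introduction of~\cite{LS14}, asserts that Theorem~\ref{thm:shelah} extends to strong limit cardinals of countable cofinality. By Theorem~\ref{thm:free}, that extension is not correct. In Section~\ref{sec:final} we indicate why the countable argument does not lift, and we check that the assertion does hold for free \emph{abelian} groups.

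Let us describe the method. As in~\cite{STV93,JST99,LS14}, we consider the free group \( G \) on the set of branches of a tree, together with the inverse limit of the free groups on its levels. If the height of the tree has uncountable cofinality, then the two groups coincide, because word lengths must stabilize. For trees of height \( \o \), the inverse limit also contains infinite words,and these have to be excluded. We let \( G \) act on a set of stacks, in which the letter stored at height \( i \) is remembered only up to level \( f(i) \) of the tree, for a given \( f \in \pre{\o}{\o} \). The key fact (Proposition~\ref{prop:escape}) is that every infinite word, or else its inverse, drives the stack to infinite height as soon as \( f \) grows fast enough. A countable structure cannot contain a dominating family of such tests, but a structure of size \( \l \) can.

The idea of a precision that depends on the position within a word has precedents in the theory of free topological groups, see e.g.\ \cite{DG07,MS13,LPT17}. The use of inverse systems indexed by \( \pre{\o}{\o} \) to enforce a finiteness condition is familiar from~\cite{MP88}. No result from these sources is used below.

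Our two theorems have several further consequences, including the following.
\begin{enumerate-(a)}
\item
For \( \l \) as in Theorem~\ref{thm:main}, some graph of size \( \l \) has an isomorphism class that is not \( \l^+ \)-Borel (Corollary~\ref{cor:scott}).
\item
For the same \( \l \), graph isomorphism is \( \l^+ \)-Borel reducible neither to an orbit equivalence relation of a continuous \( \l \)-Polish group action, nor to isomorphism of rooted trees (Corollaries~\ref{cor:actions} and~\ref{cor:trees}). Both statements are false for \( \l = \o \).
\item
For every \( \l \geq \mathfrak{d} \), some structure of size \( \l \) has a free automorphism group of rank greater than \( \l \) (Corollary~\ref{cor:free}). This settles the problem studied in~\cite{LS14} at all such cardinals.
\end{enumerate-(a)}

\section{Preliminaries}

We work in \( \mathsf{ZFC} \). Except in Sections~\ref{sec:stacks} and~\ref{sec:aut}, where less is needed, \( \l \) is an uncountable cardinal such that \( \cof(\l) = \o \) and \( 2^{<\l} = \l \). By K\"onig's theorem \( \l \) is then strong limit, so that \( \mathfrak{d} \leq 2^{\aleph_0} < \l \) and \( \l^{\aleph_0} = 2^\l \). We fix a strictly increasing sequence \( (\l_n)_{n<\o} \) of infinite cardinals with supremum \( \l \).

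\subsection{Analytic equivalence relations}

A space is \markdef{\( \l \)-Polish} if it is completely metrizable and has weight at most \( \l \). The basic example is \( \pre{\o}{\l} \), with the product of the discrete topologies. Every \( \l \)-Polish space \( X \) of covering dimension \( \dim(X) = 0 \) is homeomorphic to a closed subset of \( \pre{\o}{\l} \) (see~\cite[Theorem 2.3]{MRP}).

The \markdef{\( \l^+ \)-Borel} sets are generated from the open sets by complements and unions of size \( \l \), and the \( \Stwo \)-sets are the unions of \( \l \)-many closed sets. Measurability of functions is defined through preimages of open sets. A subset of a \( \l \)-Polish space is \markdef{\( \l \)-analytic} if it is a continuous image of a closed subset of \( \pre{\o}{\l} \). In Section~\ref{subsec:consequences} we use two results from~\cite{DMR}:
\begin{itemize}[leftmargin=2pc]
\item there is a \( \l \)-analytic subset of \( \pre{\o}{\l} \) which is not \( \l^+ \)-Borel;
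\item the range of a continuous injection between \( \l \)-Polish spaces is \( \l^+ \)-Borel.
\end{itemize}

A \markdef{reduction} of an equivalence relation \( E \) to an equivalence relation \( E' \) is a map \( \sigma \) such that \( x \mathrel{E} y \iff \sigma(x) \mathrel{E'} \sigma(y) \). A \( \l \)-analytic equivalence relation is \markdef{complete} if every \( \l \)-analytic equivalence relation on a \( \l \)-Polish space has a \( \l^+ \)-Borel measurable reduction to it.

\begin{lemma} \label{lem:presentation}
Let \( E \) be a \( \l \)-analytic equivalence relation on a nonempty \( \l \)-Polish space \( X \). There are closed sets \( C \subseteq \pre{\o}{\l} \) and \( Z \subseteq C \times C \times \pre{\o}{\l} \) such that
\[
E' = \{ (x,y) \mid \exists w \, (x,y,w) \in Z \}
\]
is an equivalence relation on \( C \), and \( E \) has a \( \Stwo \)-measurable reduction \( \sigma \) to \( E' \). If \( \dim(X) = 0 \), then \( \sigma \) can be taken to be continuous.
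\end{lemma}

\begin{proof}
We first find a closed set \( C \), a continuous map \( q \colon C \to X \), and a right inverse \( \sigma \) of \( q \). If \( \dim(X) = 0 \), take \( q \) to be a homeomorphism. In general, fix a complete compatible metric \( d \) and a dense set \( \{ p_\xi \mid \xi < \l \} \). Let \( C \) consist of those \( x \in \pre{\o}{\l} \) such that \( d(p_{x(n)},p_{x(n+1)}) \leq 2^{-n} \) for all \( n \), and set \( q(x) = \lim_n p_{x(n)} \). For \( p \in X \), let \( \sigma(p)(n) \) be the least \( \xi \) such that \( d(p,p_\xi) < 2^{-n-1} \). Each set \( \{ p \mid \sigma(p)(n) = \xi \} \) is a difference of two open sets, so \( \sigma \) is \( \Stwo \)-measurable.

Now write \( E = h(Y) \), with \( Y \subseteq \pre{\o}{\l} \) closed and \( h \) continuous, and let \( Z = \{ (x,y,w) \in C \times C \times Y \mid h(w) = (q(x),q(y)) \} \).
\end{proof}

\subsection{Spaces of structures}

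Given a finite relational language \( L \), let \( \Mod^\l_L \) be the set of \( L \)-structures with universe \( \l \). It carries the \markdef{bounded topology}, whose basic open sets are obtained by prescribing the substructure on some \( \l_n \). This is a \( \l \)-Polish space of covering dimension \( 0 \), and for a single binary relation the graphs form a closed subspace.

Isomorphism is \( \l \)-analytic. Indeed, an isomorphism \( g \) can be coded by the sequence of the sets \( g \cap (\l_n \times \l_n) \), together with functions \( h_n \colon \l_n \to \o \) such that \( g(\alpha), g^{-1}(\alpha) < \l_{h_n(\alpha)} \) for all \( \alpha < \l_n \). Each term of the code ranges over a set of size less than \( \l \), and being a code of an isomorphism between two structures is a closed condition.

\begin{lemma} \label{lem:coding}
Let \( (A_t)_{t \in \pre{<\o}{\l}} \) be \( L \)-structures of size \( \l \) such that \( A_s \) is a substructure of \( A_t \) whenever \( s \subseteq t \). Then there is a continuous \( \Phi \colon \pre{\o}{\l} \to \Mod^\l_L \) such that \( \Phi(x) \cong \bigcup_{n<\o} A_{x \res n} \) for every \( x \).
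\end{lemma}

\begin{proof}
Fix bijections \( e_t \colon \l \to A_t \), and let \( B_t = \bigcup_{s \subseteq t} e_s[\l_{\leng(t)}] \). These sets increase with \( t \), and \( |B_t| = \l_{\leng(t)} \). Since the \( \l_n \) are strictly increasing, we can recursively choose bijections \( j_t \colon \l_{\leng(t)} \to B_t \) such that \( j_s \subseteq j_t \) whenever \( s \subseteq t \). Then \( \bigcup_n j_{x \res n} \) is a bijection from \( \l \) onto \( \bigcup_n A_{x \res n} \). Let \( \Phi(x) \) be the structure that it induces on \( \l \). The substructure of \( \Phi(x) \) on \( \l_n \) depends only on \( x \res n \).
\end{proof}

\subsection{Dominating families} \label{subsec:dominating}

Let \( \N \) be the set of non-decreasing functions from \( \o \) to \( \o \), ordered pointwise. We identify \( n < \o \) with the constant function with value \( n \), and write \( f \wedge n \) for the function \( i \mapsto \min \{ f(i),n \} \). We fix a set \( \D \subseteq \N \) of size \( \mathfrak{d} \) which is cofinal in \( \N \), contains the constant functions, and is closed under the operations \( f \mapsto f \wedge n \). To obtain one, close a dominating family under finite modifications, replace each member \( f \) with \( i \mapsto \max_{j \leq i} f(j) \), and add the constants and all truncations.

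\section{Free groups acting on stacks} \label{sec:stacks}

In this section \( \l \) is any infinite cardinal. Fix a nonempty closed set \( Z \subseteq \pre{\o}{\l} \), and let \( Z_n = \{ z \res n \mid z \in Z \} \). Let \( G \) be the free group on \( Z \), and let \( G_n \) be the free group on \( Z_n \). Restriction of sequences induces surjective homomorphisms \( G \to G_n \) and \( G_m \to G_n \) for \( m \geq n \), all denoted by \( \pi_n \). Elements of a free group are identified with reduced words, and \( |g| \) is the length of \( g \). A sequence \( (g_n)_{n<\o} \) with \( g_n \in G_n \) is \markdef{coherent} if \( \pi_n(g_{n+1}) = g_n \) for all \( n \).

\begin{lemma} \label{lem:bounded}
If \( (g_n)_{n<\o} \) is coherent and \( \sup_n |g_n| < \o \), then there is a unique \( g \in G \) such that \( \pi_n(g) = g_n \) for all \( n \).
\end{lemma}

\begin{proof}
The lengths \( |g_n| \) are non-decreasing, so they are constant from some point on. From that point on, \( g_n \) is obtained by restricting the letters of \( g_{n+1} \), without any cancellation. The letters in a given position thus have the same exponent and form a chain, whose union is in \( Z \) because \( Z \) is closed. This yields \( g \). Uniqueness holds because restriction to a large enough \( n \) is injective on any given finite subset of \( Z \).
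\end{proof}

Our goal is to detect the coherent sequences of unbounded length by means of actions of \( G \) on sets of size at most \( \l \).

\begin{definition}
Let \( f \in \N \). An \markdef{\( f \)-stack} is a finite sequence \( s = \langle (t_i,\e_i) \mid i < k \rangle \) such that:
\begin{enumerate-(1)}
\item \( t_i \in Z_{f(i)} \) and \( \e_i \in \{ 1,-1 \} \) for all \( i < k \);
\item \label{def:stack2} there is no \( i \) such that \( i+1 < k \), \( \e_{i+1} = -\e_i \), and \( t_i \subseteq t_{i+1} \).
\end{enumerate-(1)}
We call \( \hgt(s) = k \) the \markdef{height} of \( s \). The set of \( f \)-stacks is denoted by \( S_f \), and the empty \( f \)-stack by \( o_f \).

Given \( z \in Z \) and \( \e \in \{ 1,-1 \} \), the stack \( s \cdot z^\e \) is defined as follows. If \( k > 0 \), \( \e_{k-1} = -\e \), and \( t_{k-1} \subseteq z \), then we remove the last entry of \( s \) (a \markdef{pop}). Otherwise, we append the entry \( (z \res f(k),\e) \) to \( s \) (a \markdef{push}).
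\end{definition}

Since \( f \) is non-decreasing, \( s \cdot z^\e \) is again an \( f \)-stack, and it depends on \( z \) only through \( z \res f(\hgt(s)) \). Clearly, \( |S_f| \leq \l \).

\begin{lemma} \label{lem:action}
Let \( f, f' \in \N \).
\begin{enumerate-(1)}
\item \label{lem:action1}
The above rule defines a right action of \( G \) on \( S_f \). If \( s = \langle (t_i,\e_i) \mid i < k \rangle \in S_f \) and \( t_i \subseteq z_i \in Z \) for all \( i < k \), then \( s = o_f \cdot z_0^{\e_0} \dotsm z_{k-1}^{\e_{k-1}} \).
\item \label{lem:action2}
If \( f \leq n \), then the action factors through \( G_n \). If \( f = n \), then \( S_f \) is the set \( G_n \), acted upon by right multiplication, and the height is the word length.
\item \label{lem:action3}
If \( f \leq f' \), then there is a \( G \)-equivariant map \( \rho \colon S_{f'} \to S_f \) such that \( \rho(o_{f'}) = o_f \) and \( \hgt(\rho(s)) \leq \hgt(s) \) for all \( s \). Moreover, \( \rho(s) = s \) whenever \( f \) and \( f' \) agree below \( \hgt(s) \).
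\end{enumerate-(1)}
\end{lemma}

\begin{proof}
\ref{lem:action1}
We need to check that \( (s \cdot z^\e) \cdot z^{-\e} = s \). If the first step is a push, then the second one pops the entry just added. Suppose that the first step pops the entry \( (t_{k-1},-\e) \), so that \( t_{k-1} = z \res f(k-1) \). If the second step were a pop as well, we would have \( \e_{k-2} = \e \) and \( t_{k-2} \subseteq z \). This gives \( t_{k-2} \subseteq t_{k-1} \), contrary to the definition of a stack. So the second step pushes \( (z \res f(k-1),-\e) \), and this restores \( s \).

For the second statement, notice that \( t_{i} \subseteq z_{i+1} \) if and only if \( t_{i} \subseteq t_{i+1} \). Hence each of the \( k \) steps is a push.

\ref{lem:action2}
This is immediate from the definitions.

\ref{lem:action3}
Given \( s = \langle (t_i,\e_i) \mid i < k \rangle \in S_{f'} \), choose \( z_i \in Z \) extending \( t_i \) and let
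\[
\rho(s) = o_f \cdot z_0^{\e_0} \dotsm z_{k-1}^{\e_{k-1}}.
\]
After \( i \) letters the height is at most \( i \), so the next step depends only on \( z_i \res f(i) \), which is an initial segment of \( t_i \). Thus \( \rho(s) \) is independent of the choices made, and its height is at most \( k \). If \( s' = s \cdot z^\e \) is obtained by a push, then \( \rho(s') = \rho(s) \cdot z^\e \) by definition. If it is obtained by a pop, then \( s = s' \cdot z^{-\e} \) is obtained by a push, and the same equality follows. The last assertion is a consequence of~\ref{lem:action1}.
\end{proof}

Reading a reduced word may cause pops, because a letter that is only partially remembered can be canceled by a different one. This cannot happen at heights where letters are remembered in full.

\begin{lemma} \label{lem:nopop}
Let \( f \in \N \) and \( j,n < \o \) be such that \( f(i) = n \) for all \( i \geq j \). Let \( u \) be a prefix of the reduced word \( w \in G_n \). If \( \hgt(o_f \cdot u) > j \), then
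\[
\hgt(o_f \cdot w) = \hgt(o_f \cdot u) + |w| - |u|.
\]
\end{lemma}

\begin{proof}
Read \( w \) letter by letter, starting from \( o_f \), and consider the first moment at which the height is \( j+1 \). This occurs while \( u \) is being read. The letter \( t^\e \) that has just been read was pushed, and since \( f(j) = n \) it was stored as \( (t,\e) \). The only letter of \( G_n \) that can pop this entry is \( t^{-\e} \). As \( w \) is reduced, the next letter is pushed as well, and it is again stored in full. By induction, all the remaining letters of \( w \) are pushed.
\end{proof}

The following is the key step of the paper.

\begin{proposition} \label{prop:escape}
Let \( (g_n)_{n<\o} \) be a coherent sequence with \( \sup_n |g_n| = \o \). Then there are \( f \in \D \) and \( \e \in \{ 1,-1 \} \) such that
\[
\sup_{n<\o} \hgt( o_{f \wedge n} \cdot g_n^{\e} ) = \o.
\]
\end{proposition}

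\begin{proof}
By Lemma~\ref{lem:action}\ref{lem:action3}, these heights do not decrease when \( f \) is replaced by a larger function. So it is enough to find such an \( f \) in \( \N \).

Let \( P_n \) be the set of prefixes of \( g_n \), ordered by length. This is the geodesic from \( 1 \) to \( g_n \) in the Cayley tree of \( G_n \). The images under \( \pi_n \) of the successive elements of \( P_{n+1} \) form a walk from \( 1 \) to \( g_n \) in this tree. Such a walk visits every vertex of the geodesic, and the first visits occur in the order of the geodesic. Therefore the map \( \iota_n \colon P_n \to P_{n+1} \) that sends \( u \) to the shortest \( v \in P_{n+1} \) with \( \pi_n(v) = u \) is well-defined and strictly increasing.

The direct limit of the finite linear orders \( P_n \) along the maps \( \iota_n \) is infinite, so it contains a strictly monotone sequence \( (p_i)_{i<\o} \). For all large enough \( n \) the point \( p_i \) has a representative \( u^i_n \in P_n \), and
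\begin{equation} \label{eq:coherent}
\pi_n(u^i_m) = u^i_n \qquad \text{whenever \( u^i_n \) is defined and \( m \geq n \).}
\end{equation}
If \( (p_i)_{i<\o} \) is decreasing, we replace \( g_n \) with \( g_n^{-1} \) and \( u^i_n \) with \( g_n^{-1} u^i_n \). This preserves coherence and~\eqref{eq:coherent}, and \( u \mapsto g_n^{-1} u \) is an order-reversing bijection from the prefixes of \( g_n \) onto those of \( g_n^{-1} \). After this replacement, which accounts for the exponent \( \e \) in the statement, we have in both cases that
\begin{equation} \label{eq:increasing}
u^i_n \text{ is a proper prefix of } u^{i+1}_n \qquad \text{whenever both are defined.}
\end{equation}

Choose \( n_0 < n_1 < \dotsb \) such that \( u^i_{n_j} \) is defined for all \( i \leq j+2 \). Let \( f(j) = n_j \) and \( f_j = f \wedge n_j \), so that \( f_j(i) = n_j \) for all \( i \geq j \). We prove by induction on \( j \) that
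\begin{equation} \label{eq:height}
\hgt \bigl( o_{f_j} \cdot u^{j+2}_{n_j} \bigr) \geq j+2.
\end{equation}
The function \( f_0 \) is constant, so for \( j = 0 \) the left-hand side is \( |u^2_{n_0}| \). This is at least \( 2 \) by~\eqref{eq:increasing}.

Assume that~\eqref{eq:height} holds for \( j \). By~\eqref{eq:coherent}, the map \( \rho \colon S_{f_{j+1}} \to S_{f_j} \) sends \( o_{f_{j+1}} \cdot u^{j+2}_{n_{j+1}} \) to \( o_{f_j} \cdot u^{j+2}_{n_j} \). Since \( \rho \) does not increase heights,
\[
\hgt \bigl( o_{f_{j+1}} \cdot u^{j+2}_{n_{j+1}} \bigr) \geq j+2 > j+1.
\]
We can thus apply Lemma~\ref{lem:nopop} to \( f_{j+1} \) and \( j+1 \), with \( u = u^{j+2}_{n_{j+1}} \) and \( w = u^{j+3}_{n_{j+1}} \). As \( |w| > |u| \) by~\eqref{eq:increasing}, we obtain~\eqref{eq:height} for \( j+1 \).

Finally, \( u^{j+2}_{n_j} \) is a prefix of \( g_{n_j} \). By~\eqref{eq:height} and Lemma~\ref{lem:nopop}, now applied to \( f_j \) and \( j \), we get \( \hgt(o_{f \wedge n_j} \cdot g_{n_j}) \geq j+2 \) for every \( j \).
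\end{proof}

\section{Free automorphism groups} \label{sec:aut}

We keep the notation of Section~\ref{sec:stacks}, and assume only that \( \l \geq \mathfrak{d} \). The sets \( W_n \) in the next theorem are allowed to be empty. They will be used in Section~\ref{sec:complete}.

\begin{theorem} \label{thm:realization}
For each \( n < \o \), let \( W_n \) be a set of size at most \( \l \) with a right action of \( G \) that factors through \( G_n \). Then there are a structure \( A \) of size \( \l \) in a finite relational language and a right action of \( G \) on \( A \) by automorphisms such that:
\begin{enumerate-(1)}
\item
\( A \) contains the disjoint union of the sets \( W_n \), and the action extends the given ones;
\item
every automorphism of \( A \) is of the form \( a \mapsto a \cdot g \) for a unique \( g \in G \).
\end{enumerate-(1)}
In particular, \( \Aut(A) \cong G \).
\end{theorem}

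\begin{proof}
Let \( \Omega \) be the disjoint union of the sets \( S_f \), for \( f \in \D \), and \( W_n \), for \( n < \o \). Then \( G \) acts on \( \Omega \), and \( |\Omega| \leq \mathfrak{d} \cdot \l = \l \). Let \( (O_\xi)_{\xi < \l} \) list, possibly with repetitions, the orbits of the diagonal action of \( G \) on \( \Omega \times \Omega \). The universe of \( A \) is the disjoint union of \( \Omega \) and \( \l \). Its two relations are the usual well-order of \( \l \) and
\[
R = \{ (a,b,\xi) \in \Omega \times \Omega \times \l \mid (a,b) \in O_\xi \}.
\]
Letting \( G \) act trivially on \( \l \), we get an action by automorphisms.

Let \( \gamma \in \Aut(A) \). Since well-orders are rigid, \( \gamma \) fixes \( \l \) pointwise, and hence it maps each \( O_\xi \) onto itself. In particular, it preserves each \( S_f \) and each \( W_n \). Furthermore,
\begin{equation} \label{eq:commute}
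\gamma \circ \theta = \theta \circ \gamma \quad \text{on \( S_f \), for every \( G \)-equivariant map } \theta \colon S_f \to \Omega,
\end{equation}
because the graph of such a map is a union of orbits. The same holds for \( \gamma^{-1} \).

Recall that \( S_n = G_n \), and set \( g_n = \gamma(o_n) \in G_n \). Suppose that \( a \in W_n \), or that \( a \in S_f \) for some \( f \leq n \) in \( \D \). Applying~\eqref{eq:commute} to the map \( u \mapsto a \cdot u \) from \( G_n \) to \( \Omega \), we obtain \( \gamma(a) = a \cdot g_n \). Therefore
\begin{equation} \label{eq:level}
\gamma^{\e}(a) = a \cdot g_n^{\e} \qquad \text{for all such \( a \) and } \e \in \{ 1,-1 \}.
\end{equation}
Using~\eqref{eq:level} at level \( n+1 \) with \( a = o_n \), we see that \( g_n = \pi_n(g_{n+1}) \). So \( (g_n)_{n<\o} \) is coherent.

Let \( f \in \D \), and let \( \rho_n \colon S_f \to S_{f \wedge n} \) be the map from Lemma~\ref{lem:action}\ref{lem:action3}. By~\eqref{eq:commute} and~\eqref{eq:level}, for \( \e \in \{ 1,-1 \} \) we have
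\[
\hgt( o_{f \wedge n} \cdot g_n^\e ) = \hgt \bigl( \gamma^\e(\rho_n(o_f)) \bigr) = \hgt \bigl( \rho_n(\gamma^\e(o_f)) \bigr) \leq \hgt( \gamma^\e(o_f) ).
\]
The last term is finite and independent of \( n \). By Proposition~\ref{prop:escape}, the lengths \( |g_n| \) are bounded. Lemma~\ref{lem:bounded} then provides a unique \( g \in G \) such that \( \pi_n(g) = g_n \) for all \( n \), and no other element of \( G \) can induce \( \gamma \).

By~\eqref{eq:level}, \( \gamma \) acts as \( g \) on each \( W_n \) and on each \( S_{f \wedge n} \). For an arbitrary \( s \in S_f \), it follows that \( \rho_n(\gamma(s)) = \rho_n(s) \cdot g = \rho_n(s \cdot g) \) for all \( n \). If \( n \) is large enough, then \( f \) and \( f \wedge n \) agree below the heights of both \( \gamma(s) \) and \( s \cdot g \), so that \( \rho_n \) leaves these two stacks unchanged. Hence \( \gamma(s) = s \cdot g \).
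\end{proof}

Theorem~\ref{thm:free} is the case \( Z = \pre{\o}{\l} \) of Theorem~\ref{thm:realization}. It gives a group of rank greater than \( \l \) exactly when the hypothesis \( \l^{\aleph_0} = \l \) of L\"ucke and Shelah fails, so the two results complement each other.

\begin{corollary} \label{cor:free}
Let \( \l \) be an infinite cardinal.
\begin{enumerate-(1)}
\item
If \( \l \geq \mathfrak{d} \), then some structure of size \( \l \) has a free automorphism group of rank greater than \( \l \).
\item
If \( 2^{<\l} = \l \), then the free group of rank \( 2^\l \) is the automorphism group of a structure of size \( \l \) if and only if \( \l > \o \).
\end{enumerate-(1)}
\end{corollary}

\begin{proof}
If \( \l^{\aleph_0} = \l \), then by~\cite{LS14} the free group of rank \( 2^\l \) is the automorphism group of a structure of size \( \l \), and both parts follow. Assume that \( \l^{\aleph_0} > \l \). The first part is then given by Theorem~\ref{thm:free}. In the second part we must have \( \cof(\l) = \o \). If \( \l = \o \) we use Theorem~\ref{thm:shelah}. Otherwise \( \l > \mathfrak{d} \) and \( \l^{\aleph_0} = 2^\l \), and we use Theorem~\ref{thm:free} again.
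\end{proof}

\section{The completeness of isomorphism} \label{sec:complete}

We return to the assumption that \( \l > \o \), \( \cof(\l) = \o \), and \( 2^{<\l} = \l \).

\subsection{The reduction}

We first realize a given equivalence relation as conjugacy of countable sequences within a single structure. The generators of \( G \) will be the witnesses for the relation.

\begin{proposition} \label{prop:orbits}
Let \( E \) be an equivalence relation on a nonempty set \( C \subseteq \pre{\o}{\l} \), and suppose that \( E = \{ (x,y) \mid \exists w \, (x,y,w) \in Z \} \) for some closed \( Z \subseteq (\pre{\o}{\l})^3 \). Then there is a structure \( A \supseteq \pre{<\o}{\l} \) of size \( \l \), in a finite relational language, such that each \( \pre{n}{\l} \) is \( \Aut(A) \)-invariant and, for all \( x,y \in C \),
\[
x \mathrel{E} y \iff \exists \gamma \in \Aut(A) \, \forall n < \o \, \bigl( \gamma(x \res n) = y \res n \bigr).
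\]
\end{proposition}

\begin{proof}
Applying a bijection between \( \l^3 \) and \( \l \) in each coordinate, we regard \( Z \) as a closed subset of \( \pre{\o}{\l} \), so that \( Z_n = \{ (a \res n, b \res n, w \res n) \mid (a,b,w) \in Z \} \). Let \( W_n = \pre{n}{\l} \). We let a generator \( (a,b,w) \in Z \) of \( G \) act on \( W_n \) by exchanging \( a \res n \) with \( b \res n \) and fixing all other points. The resulting action of \( G \) factors through \( G_n \). Let \( A \) be given by Theorem~\ref{thm:realization}.

If \( x \mathrel{E} y \), pick \( w \) such that \( (x,y,w) \in Z \). The automorphism induced by this generator sends \( x \res n \) to \( y \res n \) for all \( n \).

Conversely, suppose that \( \gamma \in \Aut(A) \) sends \( x \res n \) to \( y \res n \) for all \( n \). Then \( \gamma \) is induced by a finite word \( g = z_0^{\e_0} \dotsm z_{k-1}^{\e_{k-1}} \), where \( z_i = (a_i,b_i,w_i) \in Z \). Let \( x_0 = x \), and let \( x_{i+1} \) be the image of \( x_i \) under the permutation of \( C \) that exchanges \( a_i \) with \( b_i \) and fixes all other points. Since \( a_i \mathrel{E} b_i \), we have \( x_i \mathrel{E} x_{i+1} \), and therefore \( x \mathrel{E} x_k \). For all large \( n \), restriction to \( n \) is injective on the finite set \( \{ x \} \cup \{ a_i,b_i \mid i < k \} \), which contains every \( x_i \). For such \( n \) we have \( (x_i \res n) \cdot z_i^{\e_i} = x_{i+1} \res n \) for all \( i < k \), and thus \( y \res n = (x \res n) \cdot g = x_k \res n \). Hence \( y = x_k \) and \( x \mathrel{E} y \).
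\end{proof}

To pass to graphs we use a standard coding. Given a structure \( B \) with relations \( R_1, \dotsc, R_k \), the graph \( \Gamma(B) \) is built on top of the elements of \( B \) as follows, using new vertices each time.
\begin{itemize}[leftmargin=2pc]
\item
Attach two cycles of length \( 5 \) to each element of \( B \).
\item
For each \( i \) and each \( (b_1, \dotsc, b_m) \in R_i \), add a vertex \( v \), attach a cycle of length \( 5+i \) to \( v \), and join \( v \) to each \( b_j \) by a path of length \( j+2 \).
\end{itemize}
The vertices of degree greater than \( 2 \) are the elements of \( B \) and the vertices \( v \). The attached cycles are exactly the cycles that contain only one such vertex. From their lengths and from those of the connecting paths one recovers \( B \), so that \( \Gamma(B) \cong \Gamma(B') \) if and only if \( B \cong B' \).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
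By Lemma~\ref{lem:presentation}, it is enough to find a continuous reduction for an equivalence relation \( E \) as in Proposition~\ref{prop:orbits}. Let \( A \) be the structure provided by that proposition. For \( t \in \pre{\leq\o}{\l} \), expand \( A \) by the unary predicate \( Q_t \) consisting of the finite initial segments of \( t \), and let \( \Gamma_t = \Gamma(A,Q_t) \). An isomorphism between \( (A,Q_x) \) and \( (A,Q_y) \) is an automorphism of \( A \) that maps \( Q_x \) onto \( Q_y \). Since automorphisms preserve each \( \pre{n}{\l} \), for \( x,y \in C \) we get
\[
x \mathrel{E} y \iff (A,Q_x) \cong (A,Q_y) \iff \Gamma_x \cong \Gamma_y.
\]
Each \( \Gamma_t \) has size \( \l \). Moreover, \( \Gamma_s \) is an induced subgraph of \( \Gamma_t \) if \( s \subseteq t \), and \( \Gamma_x = \bigcup_n \Gamma_{x \res n} \). The required continuous map is now given by Lemma~\ref{lem:coding}.
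\end{proof}

\subsection{Consequences} \label{subsec:consequences}

Completeness passes to other natural classes. We record one algebraic and one model-theoretic example, with functions represented by their graphs.

\begin{corollary} \label{cor:classes}
Theorem~\ref{thm:main} remains true if graphs are replaced by groups, or by the models of a suitable complete \( \o \)-stable theory.
\end{corollary}

\begin{proof}
Fix an odd prime \( p \). For a graph \( \Gamma \), let \( M(\Gamma) \) be the group presented, in the variety of nilpotent groups of class \( 2 \) and exponent \( p \), by the vertices of \( \Gamma \) and the relations saying that adjacent vertices commute. Mekler~\cite{Mek81} (see also~\cite[Section A.3]{Hod93}) proved that \( M(\Gamma) \) determines \( \Gamma \) up to isomorphism among \emph{nice} graphs. These are the graphs with at least two vertices and no cycles of length \( 3 \) or \( 4 \), in which for all distinct \( a,b \) some third vertex is adjacent to \( a \) but not to \( b \). Each \( \Gamma_x \) is nice, since it has no cycles of length less than \( 5 \) and all its degrees are at least \( 2 \). If \( s \subseteq t \), then \( M(\Gamma_s) \) is a retract, and hence a subgroup, of \( M(\Gamma_t) \). We can thus apply Lemma~\ref{lem:coding} to the groups \( M(\Gamma_t) \).

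For the second class, take the theory of two disjoint infinite sets \( V \) and \( U \) covering the universe, with a map from \( U \) to the two-element subsets of \( V \) all of whose fibers are infinite. This theory is complete and \( \o \)-stable. Associate to a graph the model in which \( V \) is the vertex set, the fibers over edges have size \( \aleph_1 \), and the other fibers have size \( \aleph_0 \). Then use Lemma~\ref{lem:coding} in the same way.
\end{proof}

Next, Scott's theorem has no analogue at \( \l \).

\begin{corollary} \label{cor:scott}
Every nonempty \( \l \)-analytic set \( B \subseteq \pre{\o}{\l} \) is the preimage, under a continuous map, of the isomorphism class of a graph of size \( \l \). In particular, some graph of size \( \l \) has an isomorphism class that is not \( \l^+ \)-Borel.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the \( \l \)-analytic equivalence relation on \( \pre{\o}{\l} \) whose classes are \( B \) and the singletons outside \( B \).
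\end{proof}

It follows that graph isomorphism is not \( \l^+ \)-Borel reducible to any equivalence relation with \( \l^+ \)-Borel classes. We give two instances. The first one shows that the theory of Polish group actions, which is the classical framework for isomorphism, cannot play the same role at \( \l \).

\begin{corollary} \label{cor:actions}
Isomorphism of graphs of size \( \l \) is not \( \l^+ \)-Borel reducible to the orbit equivalence relation of a continuous action of a \( \l \)-Polish group \( H \) on a \( \l \)-Polish space \( X \).
\end{corollary}

\begin{proof}
Let \( H_x \) be the stabilizer of \( x \in X \). The coset space \( H/H_x \) is metrizable, and it is a continuous open image of \( H \). So it has weight at most \( \l \), and it is completely metrizable by Hausdorff's theorem on open images. The orbit of \( x \) is the range of a continuous injection from \( H/H_x \) into \( X \), hence it is \( \l^+ \)-Borel.
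\end{proof}

By a \markdef{rooted tree} we mean a connected acyclic graph with a distinguished vertex. Friedman and Stanley~\cite{FS89} showed that isomorphism of countable graphs is Borel reducible to isomorphism of countable rooted trees.

\begin{corollary} \label{cor:trees}
Isomorphism of graphs of size \( \l \) is not \( \l^+ \)-Borel reducible to isomorphism of rooted trees of size \( \l \).
\end{corollary}

\begin{proof}
We check that the usual Scott analysis works in the space of rooted trees with universe \( \l \). Define a decreasing sequence of equivalence relations \( \sim_\alpha \) on the vertices of all such trees. The relation \( \sim_0 \) has a single class, at limits we take intersections, and \( u \sim_{\alpha+1} v \) means that \( u \) and \( v \) have the same number of children in each \( \sim_\alpha \)-class.

Fix a tree \( M \), and choose \( \alpha < \l^+ \) such that \( \sim_\alpha \) and \( \sim_{\alpha+1} \) coincide on \( M \). Then \( N \cong M \) if and only if the two roots are \( \sim_\alpha \)-equivalent and every vertex of \( N \) is \( \sim_{\alpha+1} \)-equivalent to a vertex of \( M \). Indeed, the latter condition implies that \( \sim_\alpha \) and \( \sim_{\alpha+1} \) coincide on \( M \times N \), so an isomorphism can be built level by level.

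It remains to see that \( \{ N \mid u \sim_\beta v \} \) is \( \l^+ \)-Borel for all \( u \in M \), \( v < \l \), and \( \beta < \l^+ \), where \( v \) is viewed as a vertex of \( N \). This is proved by induction on \( \beta \). At successor steps we require that each child of \( v \) be \( \sim_\beta \)-equivalent to a vertex of \( M \) and that, for each \( u' \in M \), the set \( K \) of children of \( v \) which are \( \sim_\beta \)-equivalent to \( u' \) have a prescribed cardinality. The last requirement is \( \l^+ \)-Borel, because \( |K| = \sup_n |K \cap \l_n| \) and \( K \cap \l_n \) has fewer than \( \l \) possible values.
\end{proof}

\section{Final remarks and open questions} \label{sec:final}

Let us explain why Theorem~\ref{thm:shelah} does not lift to \( \l \). Its proof starts from a sequence of nontrivial automorphisms converging pointwise to the identity, and solves an infinite system of equations by using the terms of that sequence sparsely enough. The first step is still available at \( \l \), as the next proof shows. In the second step, each element of the structure imposes its own sparseness requirement. Countably many requirements can be met simultaneously, whereas the elements \( o_f \) of our structure impose a dominating family of them.

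In a commutative group no sparseness is needed. So the use of non-abelian free groups in Theorem~\ref{thm:free} is essential, in contrast with the case \( \l^{\aleph_0} = \l \), where free abelian groups can be realized as well~\cite{LS14}. The countable version of the next observation is due to Solecki (see~\cite{She03}).

\begin{proposition}
If \( M \) is a structure of size \( \l \) and \( \Aut(M) \) is a free abelian group, then \( |\Aut(M)| \leq \l \).
\end{proposition}

\begin{proof}
Suppose otherwise, and assume that \( M \) has universe \( \l \). Since \( 2^{<\l} = \l \), at most \( \l \)-many automorphisms are determined by their intersection with some \( \l_n \times \l_n \). So there are \( g \in \Aut(M) \) and \( g_n \in \Aut(M) \setminus \{ g \} \) such that \( g_n \) and \( g \) have the same intersection with \( \l_n \times \l_n \). Each point is then fixed by all but finitely many of the automorphisms \( b_n = g^{-1} g_n \).

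By commutativity, for every \( k \in \pre{\o}{\mathbb{Z}} \) the partial products of \( \prod_n b_n^{k(n)} \) stabilize at each point. They define an embedding \( h(k) \) of \( M \) into itself, and \( h(k+k') = h(k) \circ h(k') \). As \( h(0) \) is the identity, \( h \) is a homomorphism from \( \pre{\o}{\mathbb{Z}} \) to \( \Aut(M) \), and it is nontrivial on every unit vector. This contradicts the slenderness of free abelian groups~\cite[\S 94]{Fuc73}, which says that such a homomorphism vanishes on all but finitely many unit vectors.
\end{proof}

Theorem~\ref{thm:main} identifies the maximal complexity of an isomorphism relation at \( \l \), but we have not determined which first-order theories attain it. Corollaries~\ref{cor:classes} and~\ref{cor:trees} separate a standard example of the dimensional order property from the rooted trees, which are the prototype for deep classifiable theories. This suggests looking for a counterpart of Shelah's Main Gap.

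\begin{question}
For which countable complete theories \( T \) is isomorphism of models of \( T \) of size \( \l \) complete? Are all its classes \( \l^+ \)-Borel if and only if \( T \) is classifiable?
\end{question}

The classical reduction of graphs to linear orders in~\cite{FS89} goes through a tree of finite tuples, a route which is blocked by Corollary~\ref{cor:trees}. So the following is a natural test case.

\begin{question}
Is isomorphism of linear orders of size \( \l \) complete?
\end{question}

\end{document}
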